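# The London penetration depth of strongly coupled superconductors: exact low temperature law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low temperature behaviour of the London penetration depth in Eliashberg theory with attractive interactions. The Fermi surface, the finite coupling strength and the Born impurity scattering are arbitrary, and current vertex corrections are included. The change of the superfluid stiffness is an integral of the Eliashberg function over the Bose distribution, with a kernel fixed by the zero temperature solution and a bounded remainder. In the isotropic model the depletion of the superfluid density is asymptotically proportional to $T^n$, $n>1$, if and only if the integrated Eliashberg function behaves as $\Omega^n$. A term linear in $T$ is impossible for any Fermi surface. For acoustic phonons we obtain the $T^5$ amplitude at any coupling. With two bands the effect can change sign, and the penetration depth can decrease on warming with any exponent $n>1$.

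## I. INTRODUCTION

The way in which the London penetration depth $\lambda_L(T)$ approaches its zero temperature value is a standard test of the pairing state. An activated approach is read as a full gap, and a power law as a sign of nodes. This reading comes from weak coupling theory, where quasiparticles are the only thermal excitations.

Leyronas and Combescot [1] showed that it is unsafe at strong coupling. They solved the isotropic Eliashberg equations numerically for two Einstein peaks. Between $0.2T_c$ and $0.5T_c$ they found that $1-\rho_s$, with $\rho_s=\lambda_L^2(0)/\lambda_L^2(T)$, can be very close to a power of $T$. They traced this to quasi-elastic scattering by low frequency phonons, and obtained a linear law by sending the lower peak to zero frequency. Their other power laws were fits, which required wide spectra and coupling constants of about 2 or more. They did not treat anisotropy, but expected it to reinforce the effect.

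Several parts of this physics are known from other work. Slow phonons act much like impurities [2,3], and they equalize the gaps of a multiband superconductor [4]. Thermal pair breaking at strong coupling was studied in Ref. [5]. Eliashberg, Klimovich and Rylyakov [6] predicted a $T^5$ law from acoustic phonons. More recent work treats the vertex corrections to the stiffness at $T=0$ [7] and its scaling with impurity scattering [8]. On the rigorous side, Rens [9] proved existence and uniqueness of the positive isotropic solution at $0<T<T_c$, and reports concurrent proofs by others. We know of no controlled result on the limit $T\to0$ of the stiffness.

Here we prove a general low temperature law with an error bound. The thermal phonon mechanism and the exponent 5 are not new. The new results are the law itself, at arbitrary coupling and anisotropy, and its consequences: a necessary and sufficient condition for a power law, the exclusion of a linear term, and a reversal of sign in two-band systems. Section II states the law and Section III proves it. Section IV draws the consequences, and Section V discusses their scope.

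## II. POSITION OF THE PROBLEM

We set $\hbar=k_B=1$ and use the highest phonon frequency and the highest Fermi velocity as units. Points of the Fermi surface are labelled by $k$. The measure $dk$ is weighted by the density of states and normalized to 1, and $\langle\dots\rangle$ is the corresponding average. The velocity along the current is $v_k=-v_{-k}$, and it does not vanish identically.

The inputs are the Eliashberg function $\alpha^2F_{kk'}(\Omega)\ge0$ on $0<\Omega\le1$, which may contain delta peaks, and the impurity rates $\gamma_{kk'}\ge0$. In the isotropic case $\gamma=1/2\tau$. Both are independent of temperature, symmetric in $k,k'$, and invariant under $(k,k')\to(-k,-k')$. As in Ref. [1], $\mu^*=0$. We write

$$\lambda_{kk'}(\nu)=\int d\Omega\,\frac{2\Omega\,\alpha^2F_{kk'}(\Omega)}{\Omega^2+\nu^2}$$

and assume that, for some finite $\Lambda$ and every $k$,

$$\int dk'\lambda_{kk'}(0)\le\Lambda,\qquad \int dk'\gamma_{kk'}\le\Lambda,\qquad \int dk'\!\int d\Omega\,2\Omega\,\alpha^2F_{kk'}\ge\frac1\Lambda. \tag{1}$$

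The number $\Lambda$ may be arbitrarily large. The last condition says that every part of the Fermi surface is coupled to phonons.

The interaction enters through the positive operator

$$(M_Th)_k(\omega)=\int dk'\Big[\pi T\sum_{m\in\mathbb Z}\lambda_{kk'}(2\pi Tm)\,h_{k'}(\omega+2\pi Tm)+\gamma_{kk'}h_{k'}(\omega)\Big]. \tag{2}$$

At $T=0$ the sum $\pi T\sum_m$ becomes $\frac12\int d\nu$. We use the angle $\theta$ defined by $\tan\theta=\Delta/\omega$, as in Ref. [10]. A superflow of momentum $p$ shifts the frequency by $\xi_k=\epsilon v_k$, with $\epsilon=ip$. The Eliashberg equations then read

$$E_T(\theta)\equiv(\omega+\xi_k)\sin\theta-M_T\sin(\theta-\theta^\circ)=0. \tag{3}$$

Here $\theta^\circ$ is the value at the external point $(k,\omega)$, held fixed under $M_T$. For $T>0$ the physical frequencies are $\omega_m=(2m+1)\pi T$.

A *superconducting solution* at $\epsilon=0$ is one with $\theta(-\omega)=\pi-\theta(\omega)$ and $0<\theta\le\pi/2$ for $\omega\ge0$. We also require $\sin\theta$ to be bounded away from zero on bounded frequency ranges, uniformly in $k$. We shall see that at low temperature there is exactly one.

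The current and the stiffness are given by

$$J_T(\epsilon)=\pi T\sum_m\langle v\cos\theta(\omega_m;\epsilon)\rangle,\qquad D(T)=J_T'(0), \tag{4}$$

and $\lambda_L^{-2}=2N_0e^2D$ in the units of Ref. [1], with $N_0$ the density of states per spin. Since Eq. (3) is solved in the presence of the flow, $D$ contains all ladder vertex corrections [7].

Let $N(\Omega)=1/(e^{\Omega/T}-1)$. The small parameter is the thermal scattering rate

$$\Gamma(T)=\sup_k\,2\pi\!\int dk'\!\int d\Omega\,\alpha^2F_{kk'}(\Omega)N(\Omega)\le\pi\Lambda T. \tag{5}$$

**Theorem.** *There are positive constants $b$, $T_0$ and $C$, depending only on $\Lambda$, such that for $T\le T_0$*

$$D(T)=D(0)-\iint dk\,dk'\int_0^{2b}d\Omega\;\alpha^2F_{kk'}(\Omega)\,N(\Omega)\,K_{kk'}(\Omega)+\mathcal R,\qquad |\mathcal R|\le C\big(\Gamma^2+e^{-b/T}\big). \tag{6}$$

*One has $D(0)>0$. The kernel is bounded by $C$, is analytic in $\Omega$, and is given by*

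$$K_{kk'}(\Omega)=\frac\pi2\int_{-\infty}^\infty d\omega\,\big[\dot\psi^2\cos\psi+\ddot\psi\sin\psi\big],\qquad \psi=\theta_k\Big(\omega-\frac{i\Omega}2\Big)-\theta_{k'}\Big(\omega+\frac{i\Omega}2\Big). \tag{7}$$

*In Eq. (7), $\theta$ is the zero temperature solution, which is analytic near the real $\omega$ axis, and dots are derivatives with respect to $\epsilon$ at $\epsilon=0$.*

For real $\Omega$, Eq. (7) gives $K_{k'k}(\Omega)=K_{kk'}(-\Omega)=\overline{K_{kk'}(\Omega)}$. The integral in Eq. (6) is therefore real.

## III. THE LOW TEMPERATURE EXPANSION

The equations at different temperatures live on different frequency grids, which makes them hard to compare. We therefore solve Eq. (3) for all real $\omega$, even at $T>0$. Since $M_T$ shifts frequencies only by multiples of $2\pi T$, the Matsubara problem is a restriction of this one. This extension is an auxiliary device and differs from the usual analytic continuation of the gap function.

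Let $w=1+|\mathrm{Re}\,\omega|$ and $\|h\|_j=\sup_{k,\omega}w^j|h|$. The letters $c$ and $C$ denote positive constants independent of $T$, $k$ and $\omega$. By Eq. (1),

$$\Lambda^{-1}\le(1+\nu^2)\int dk'\lambda_{kk'}(\nu)\le\Lambda.$$

Hence for $0\le T\le1/4\pi$ the operator $M=M_T$ satisfies

$$Mw^{-j}\le Cw^{-j}\quad(j=0,1,2),\qquad M\mathbf 1_{[s,s+1]}\ge c_sw^{-2}\quad(s\ \text{real}). \tag{8}$$

The first bound follows by splitting the sum according to whether the shifted frequency exceeds $|\omega|/2$ in modulus.

We call a real profile $\theta\in(0,\pi)$ *regular* if two conditions hold. First, $Q^{-1}w^{-3}\le\sin\theta\le Qw^{-3}$ for some $Q$. Second, uniformly in $k$, $\theta\to0$ as $\omega\to+\infty$ and $\theta\to\pi$ as $\omega\to-\infty$. Lemmas 1 and 3, and the uniqueness part of Lemma 2, hold both on the real line and on the Matsubara grid.

**Lemma 1.** *Let $M$ be a positive operator obeying Eq. (8), and let $\theta$ be regular. There is $\kappa<1$, depending only on $Q$ and the constants in Eq. (8), such that for every real $\beta$*

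$$M\big[|\cos(\theta-\beta)|\sin\theta\big]\le\kappa\,M\sin\theta. \tag{9}$$

*Proof.* On $[0,1]$ we have $\sin\theta\ge\sigma\equiv1/(8Q)$. Choose $s$ so large that $\sin\theta\le\sigma/2$ on $[s,s+1]$. Since $|\sin(\theta-\beta)|\ge\big|\sin\theta-|\sin\beta|\big|$, we have $|\sin(\theta-\beta)|\ge\sigma/4$ throughout one of these two intervals. Using $1-|\cos x|\ge\frac12\sin^2x$ and Eq. (8),

$$M\big[(1-|\cos(\theta-\beta)|)\sin\theta\big]\ge cw^{-2}.$$

On the other hand $M\sin\theta\le Cw^{-2}$. ∎

**Lemma 2.** *At $T=0$, and on the Matsubara grid at small $T$, there is a superconducting solution whose constant $Q$ depends only on $\Lambda$. Every superconducting solution is regular. Two regular solutions with the same bounded real $\xi_k$ coincide.*

*Proof.* We use the standard method of monotone iteration. Put

$$\phi=M\sin\theta,\qquad\tilde\omega=\omega+\xi_k+M\cos\theta,\qquad S\theta=\operatorname{arccot}(\tilde\omega/\phi).$$

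Then $E(\theta)=(\tilde\omega^2+\phi^2)^{1/2}\sin(\theta-S\theta)$, so the solutions are the fixed points of $S$.

Take $\xi=0$ and fold symmetric profiles onto $\omega>0$. The phonon kernels of $\phi$ and $\tilde\omega$ become $\lambda(\omega-\omega')\pm\lambda(\omega+\omega')$, and both are nonnegative. Hence $S$ preserves the ordering of profiles with values in $[0,\pi/2]$.

Let $\underline\theta=\arctan(\sigma/\omega)$ for $0\le\omega\le1$, and $\underline\theta=0$ beyond. This profile does not depend on $k$, so the impurity terms cancel in $E(\underline\theta)$. For $\omega\le1$ and $T\le\sigma\ll1$ the remaining terms obey

$$\phi\ge c\,\sigma\ln(1/\sigma),\qquad\tilde\omega\le(1+\Lambda)\omega.$$

For the second bound, replace $\cos\underline\theta$ by $\operatorname{sgn}\omega$, which leaves only transfers $|\nu|<\omega$. For $\sigma$ small enough we thus have $S\underline\theta\ge\underline\theta$. The iterates increase, and by dominated convergence their limit is a superconducting solution.

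Any superconducting solution has $|\tilde\omega|\ge|\omega|$, so $\sin\theta\le\min(1,\phi/|\omega|)$. Applying Eq. (8) with $j=0,1,2$ in turn gives $\sin\theta\le Cw^{-3}$. The second part of Eq. (8) gives $\phi\ge cw^{-2}$, and hence $\sin\theta\ge cw^{-3}$.

For uniqueness we use the variable $\chi=\ln\tan(\theta/2)$, for which $\sin\theta=1/\cosh\chi$. Two regular profiles are a finite sup-distance apart in $\chi$, and the segment joining them is uniformly regular. In this variable the derivative of $S$ is

$$\delta\chi\mapsto\frac{M[\cos(\theta-\beta)\sin\theta\,\delta\chi]}{M\sin\theta},$$

where $\beta$ is the value of $S\theta$ at the external point. By Lemma 1 its norm is at most $\kappa<1$ along the segment. Two fixed points must therefore coincide. ∎

**Lemma 3.** *Let $M$ and a regular profile $\theta_*$ be as in Lemma 1. There are $r,a,C>0$, depending only on the same constants, with the following property. Suppose $\|E(\theta_*)\|_2\le a$ at $\xi=0$. Then for all complex $\xi_k$ with $|\xi_k|\le2a$, Eq. (3) has exactly one solution $\theta$ in the ball $\|\theta-\theta_*\|_3\le r$. It is analytic in $\xi$, and it is regular for real $\xi$. Every $\hat\theta$ in the ball satisfies*

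$$\|\theta-\hat\theta\|_3\le C\|E(\hat\theta)\|_2. \tag{10}$$

*Proof.* The derivative of $E$ with respect to $\theta$ is

$$Lu=Wu-M[\cos(\theta-\theta^\circ)u],\qquad W=(\omega+\xi_k)\cos\theta+M\cos(\theta-\theta^\circ). \tag{11}$$

Expanding the cosine gives the identity $W\sin\theta=M\sin\theta+E(\theta)\cos\theta$.

Evaluate these at $\theta_*$ and $\xi=0$. Since $M\sin\theta_*\ge cw^{-2}$, for small $a$ we have

$$W\sin\theta_*\ge\tfrac12(1+\kappa)M\sin\theta_*.$$

Thus $W\ge cw$. By Lemma 1, the operator $u\mapsto W^{-1}M[\cos(\theta_*-\theta_*^\circ)u]$ has norm at most $2\kappa/(1+\kappa)<1$ for the norm $\sup|u|/\sin\theta_*$. Its Neumann series gives $\|L^{-1}h\|_3\le C\|h\|_2$.

By Eq. (8), $E(\theta_*+u)$ is an analytic function of $(u,\xi)$ from the norm $\|\cdot\|_3$ to the norm $\|\cdot\|_2$, uniformly bounded on bounded sets. Choosing first $r$ and then $a$ small, the map $u\mapsto u-L^{-1}E(\theta_*+u)$ is a contraction of the ball with ratio $1/2$. This gives existence, uniqueness, analyticity and Eq. (10). For real $\xi$ the iterates of $u=0$ are real, and real profiles in the ball are regular once $r\le1/(2Q)$. ∎

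We apply Lemma 3 with $M=M_0$, taking for $\theta_*$ the zero temperature solution without flow. Let $\xi_k=z+\epsilon v_k$ with $|z|,|\epsilon|\le a$, and call the result $\theta_0(\omega;z,\epsilon)$. For real $z$ and $\epsilon$, the translate $\theta_0(\omega+z;0,\epsilon)$ is a regular solution of the same equation. By Lemma 2,

$$\theta_0(\omega;z,\epsilon)=\theta_0(\omega+z;0,\epsilon), \tag{12}$$

and this extends to complex $\epsilon$ by analyticity.

The left side of Eq. (12) is analytic in $z$. It therefore continues $\theta_0(\omega;\epsilon)$ to the strip $|\mathrm{Im}\,\omega|<a$, and Eq. (3) holds on each horizontal line. This is true even when the phonon spectrum is gapless. We set $b=a/6$.

The Bose factor comes from a contour argument of the kind used to continue the Eliashberg equations to real energies [11].

**Lemma 4.** *Let $h$ be analytic, with $|h|\le w^{-j}$ and $j=0$ or $2$, within a distance $3b$ of a horizontal line. On that line, for $T\le b$,*

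$$M_Th=M_0h+P_Th+O(e^{-b/T}w^{-j}), \tag{13}$$

$$(P_Th)_k(\omega)=\pi\int dk'\int_0^{2b}d\Omega\,\alpha^2F_{kk'}N(\Omega)\big[h_{k'}(\omega+i\Omega)+h_{k'}(\omega-i\Omega)\big].$$

*Moreover $|P_Th|\le\Gamma w^{-j}$.*

*Proof.* Consider one mode, with $\ell(\nu)=2\Omega/(\Omega^2+\nu^2)$. By Poisson summation, its contribution to $(M_T-M_0)h$ is

$$\frac12\sum_{l\ne0}\int d\nu\,\ell(\nu)\,h(\omega+\nu)\,e^{il\nu/T}.$$

If $\Omega\le2b$, move the contour to $\mathrm{Im}\,\nu=3b\operatorname{sgn}l$. The poles at $\pm i\Omega$ give $\pi e^{-|l|\Omega/T}h(\omega\pm i\Omega)$, and the sum over $|l|$ produces $N(\Omega)$. If $\Omega>2b$, move the contour to $\mathrm{Im}\,\nu=b\operatorname{sgn}l$, which crosses no pole.

In both cases the new contour stays at least $b$ away from the poles, so $|\ell|\le C\Omega(1+|\mathrm{Re}\,\nu|)^{-2}$ on it. The remaining integrals add up to at most $C\Omega e^{-b/T}w^{-j}$. Integrating against $\alpha^2F$ and using Eq. (1) gives Eq. (13). The last bound follows from Eq. (5). ∎

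**Proof of the theorem.** Apply Lemma 4 to $\sin\theta$ and $\cos\theta$. In the norm $\|\cdot\|_2$ this gives

$$E_T(\theta)=E_0(\theta)-R[\theta]+O(e^{-b/T}),\qquad R[\theta]=P_T\sin(\theta-\theta^\circ)=O(\Gamma). \tag{14}$$

Put $\eta=\Gamma+e^{-b/T}$. Then $\|E_T(\theta_0)\|_2\le C\eta$ on every line with $|\mathrm{Im}\,\omega|\le2b$, uniformly for $|\epsilon|\le a$.

For small $T$, Lemma 3 thus applies to $M_T$, with the same $\theta_*$, $r$ and $a$. The argument leading to Eq. (12) shows that its solution $\theta_T$ is analytic in the same strip. By the uniqueness statements of Lemmas 2 and 3, the restriction of $\theta_T$ to the Matsubara frequencies is the superconducting solution together with its continuation in $\epsilon$. Equation (10) gives

$$\|\theta_T-\theta_0\|_3\le C\eta\qquad\text{for }|\mathrm{Im}\,\omega|\le2b.$$

Now use Eq. (14) for $\theta_T$ on the real axis. We have $R[\theta_T]=R[\theta_0]+O(\Gamma\eta)$. Expanding $E_0$ around $\theta_0$, we obtain

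$$L(\theta_T-\theta_0)=R[\theta_0]+O(\Gamma^2+e^{-b/T}), \tag{15}$$

where $L$ is now the operator (11) for $M_0$ and $\theta_0(\omega;\epsilon)$.

Since $\langle v\rangle=0$, the function $\langle v\cos\theta_T\rangle$ is analytic and $O(w^{-6})$ in the strip. By Poisson summation, the sum in Eq. (4) equals $\frac12\int d\omega$ up to $O(e^{-b/T})$.

Differentiating Eq. (3) at $T=0$ gives $L\,\partial_\epsilon\theta_0=-v\sin\theta_0$. The operator $L$ is symmetric for the bilinear form $\int d\omega\langle u_1u_2\rangle$, because the couplings are symmetric. Hence, for $|\epsilon|\le a/2$ and with errors $O(\Gamma^2+e^{-b/T})$,

$$J_T-J_0\simeq-\frac12\int d\omega\,\langle v\sin\theta_0\,(\theta_T-\theta_0)\rangle\simeq\frac12\int d\omega\,\langle\partial_\epsilon\theta_0\,R[\theta_0]\rangle. \tag{16}$$

The last expression has two terms. In the one containing $\omega+i\Omega$, shift $\omega$ by $-i\Omega/2$. In the other, exchange $k$ and $k'$ and shift $\omega$ by $+i\Omega/2$. The integrands then add up to $-\partial_\epsilon\psi\,\sin\psi$, so that

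$$J_T-J_0\simeq-\frac\pi2\iint dk\,dk'\int_0^{2b}d\Omega\,\alpha^2F_{kk'}N\;\partial_\epsilon\!\int d\omega\,(1-\cos\psi).$$

The error is analytic in $\epsilon$. By Cauchy's estimate, its derivative at $\epsilon=0$ obeys the same bound. This proves Eqs. (6) and (7). The bound on $K$ and its analyticity follow from those of $\theta_0$.

Finally, $D(0)=\frac12\int d\omega\langle\dot\theta L\dot\theta\rangle$. Apply the inequality

$$2|uu'|\le u^2\frac{\sin\theta'}{\sin\theta}+u'^2\frac{\sin\theta}{\sin\theta'}$$

to the second term of $L$, and use Lemma 1. This gives $D(0)\ge\frac12(1-\kappa)\int d\omega\langle W\dot\theta^2\rangle>0$. ∎

## IV. RESULTS ON THE PENETRATION DEPTH

We begin with the isotropic model of Ref. [1], in which the couplings do not depend on $k$ or $k'$. The operator $M$ annihilates functions odd in $k$. Hence $\dot\theta=-v\sin\theta/W$, with $W=Z\sqrt{\omega^2+\Delta^2}+\gamma$ and $Z$ the phonon renormalization function. Equation (4) reduces to Nam's formula [12].

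The average of $K$ over $k$ and $k'$ is even in $\Omega$. At $\Omega=0$ we have $\psi=0$, and this average is $2\pi D(0)/W_*$, where

$$\frac1{W_*}=\frac{\int_0^\infty d\omega\,\sin^2\theta/W^2}{\int_0^\infty d\omega\,\sin^2\theta/W}\qquad(T=0). \tag{17}$$

**Corollary 1.** *In the isotropic model, if the spectrum extends down to $\Omega=0$, then*

$$1-\rho_s(T)\sim\frac{2\pi}{W_*}\int d\Omega\,\alpha^2F(\Omega)N(\Omega)\qquad(T\to0). \tag{18}$$

*Otherwise $1-\rho_s$ is exponentially small. For every real $n>1$ and $B>0$,*

$$\int_0^\Omega\alpha^2F\sim B\,\Omega^n\ \ (\Omega\to0)\quad\Longleftrightarrow\quad1-\rho_s\sim\frac{2\pi\,n!\,\zeta(n)B}{W_*}\,T^n\ \ (T\to0). \tag{19}$$

Here $n!$ is defined through Euler's function, and $\zeta$ is Riemann's function.

*Proof.* If the spectrum has a gap, $\Gamma$ and all the thermal terms in Eq. (6) are exponentially small. If it has none, then $\Gamma\ge c_\sigma e^{-\sigma/T}$ for every $\sigma>0$. The remainder and the modes above $2\sigma$ then contribute $o(\Gamma)$. Continuity of $K$ at $\Omega=0$ gives Eq. (18).

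Now let $G(T)=\int\alpha^2F\,N$ and $H(T)=\int\alpha^2F\,e^{-\Omega/T}$. Then $G(T)=\sum_{l\ge1}H(T/l)$. If either function is $O(T^n)$ with $n>1$, Möbius inversion converges absolutely and gives $H(T)=\sum_l\mu(l)G(T/l)$. By dominated convergence, $G\sim g\,T^n$ is equivalent to $H\sim g\,T^n/\zeta(n)$.

Karamata's theorem [13] states that, for a positive measure, $H\sim n!\,BT^n$ is equivalent to $\int_0^\Omega\alpha^2F\sim B\Omega^n$. This proves Eq. (19). ∎

Thus a fully gapped isotropic superconductor can have a true power law with any exponent above 1, at any coupling strength, clean or dirty. Conversely, such a law fixes the low frequency weight of its spectrum. The exponent 2 corresponds to $\alpha^2F\simeq B_1\Omega$, for which $1-\rho_s\sim\pi^3B_1T^2/(3W_*)$. An isotropic Debye spectrum gives the exponent 3.

The theorem also covers the two-peak spectra of Ref. [1]. Keep the weights $\lambda_1,\lambda_2$ and the upper peak fixed, and let the lower peak lie at $\Omega_1\le2b$. Conditions (1) are uniform in $\Omega_1$, so

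$$1-\rho_s=\frac{\pi\lambda_1\Omega_1N(\Omega_1)}{W_*}\big[1+O(\Omega_1^2+T)\big]+O(e^{-b/T}), \tag{20}$$

uniformly in $\Omega_1$. The local exponent of the leading term is $X/(1-e^{-X})$, with $X=\Omega_1/T$. It takes every value above 1 but is never constant. The power laws fitted for these spectra are therefore crossovers, and the linear law of Ref. [1] is the regime $\Omega_1\ll T$.

No fixed spectrum can keep that linear law down to $T=0$.

**Corollary 2.** *For every model obeying Eq. (1), isotropic or not, $\lambda_L(T)-\lambda_L(0)=o(T)$.*

*Proof.* The remainder in Eq. (6) is $O(T^2)$ by Eq. (5). The main term, divided by $T$, is bounded by

$$C\iint dk\,dk'\int d\Omega\,\frac{\alpha^2F_{kk'}}{\Omega}\;\frac{\Omega N(\Omega)}{T}.$$

The last factor is at most 1 and tends to zero for each $\Omega>0$. The rest is integrable by Eq. (1), so dominated convergence applies. ∎

By Eq. (19), this bound cannot be improved to any power $T^n$ with $n>1$.

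We turn to acoustic phonons, for which small-angle scattering and vertex corrections matter. Take a spherical Fermi surface, with couplings that depend only on the cosine $x$ of the scattering angle. Let $\alpha^2F$ and $\alpha_{tr}^2F$ be the angular averages of $\alpha^2F_{kk'}$ and $(1-x)\alpha^2F_{kk'}$.

By uniqueness and rotational symmetry, $\theta$ does not depend on $k$, and we may write

$$\dot\theta_k=-v_ku(\omega),\qquad\langle\ddot\theta\rangle=\langle v^2\rangle q(\omega).$$

The function $u$ is even and $q$ is odd. With primes for frequency derivatives, define

$$I_1=\int_0^\infty u^2\,d\omega,\qquad I_2=-\int_0^\infty(u'^2+q'\theta')\,d\omega.$$

**Corollary 3.** *If $\alpha^2F\sim B_2\Omega^2$ and $\alpha_{tr}^2F\sim B_4\Omega^4$ as $\Omega\to0$, then*

$$D(0)-D(T)=24\pi\zeta(5)\,\langle v^2\rangle\,(2I_1B_4+I_2B_2)\,T^5+o(T^5). \tag{21}$$

*Proof.* Average Eq. (7) over pairs $k,k'$ at fixed $x$. Writing $u_\pm=u(\omega\pm i\Omega/2)$, and similarly for $q$,

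$$\dot\psi^2\to\langle v^2\rangle\big[(u_--u_+)^2+2(1-x)u_-u_+\big],\qquad\ddot\psi\to\langle v^2\rangle(q_--q_+).$$

Since $\psi=-i\Omega\theta'+O(\Omega^3)$, the averaged kernel is

$$\pi\langle v^2\rangle\big[2(1-x)I_1+\Omega^2I_2\big]+O\big((1-x)\Omega^2+\Omega^4\big).$$

Now use $\int_0^\infty\Omega^4N\,d\Omega=24\zeta(5)T^5$ and $\Gamma^2=O(T^6)$. ∎

The $I_1$ term is the expected transport contribution. The $I_2$ term comes from the energy transferred to the phonon, and it enters at the same order. It vanishes when the flow shifts the solution rigidly, since then $u=-\theta'$ and $q=\theta''$.

A weak coupling estimate, which we give only as an illustration, shows that $I_2$ can dominate. For constant $\Delta$ and $\gamma\gg\Delta$, the Abrikosov–Gor'kov equations give

$$q\simeq\frac2\gamma\,\frac{(\sin\theta+\pi/4)\cos\theta}{\sqrt{\omega^2+\Delta^2}},\qquad I_2\simeq\frac{8/15+\pi^2/16}{\gamma\Delta^2},\qquad I_1\simeq\frac{\pi\Delta}{2\gamma^2}.$$

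Finally we consider an anisotropic gap. Then $\psi$ does not vanish at $\Omega=0$, and the term $\ddot\psi\sin\psi$ in Eq. (7) can make the kernel negative.

**Corollary 4.** *For every $n>1$ there is a clean two-band superconductor, with purely attractive couplings, in which $\lambda_L(0)-\lambda_L(T)\sim AT^n$ with $A>0$.*

*Proof.* Take two sheets of equal weight, with $v=0$ on sheet 1. We first decouple them. Each has an isotropic Einstein peak at $\Omega=1$, with coupling constant 2 on sheet 1 and 1 on sheet 2. We temporarily add an isotropic impurity rate $\gamma$ within sheet 2. The solutions $\theta_1,\theta_2$ without flow do not depend on $\gamma$.

Doubling the coupling amounts to replacing $\omega$ by $\omega/2$ in the bare term of $\tilde\omega$. So the map $S$ of sheet 1 strictly increases $\theta_2$ for $\omega>0$. Monotone iteration then gives $\theta_1>\theta_2$ for $\omega>0$.

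Let $K_{12}$ be the average of $K_{kk'}(0)$ with $k$ on sheet 2 and $k'$ on sheet 1. Since $\theta_1$ does not depend on $\epsilon$,

$$K_{12}=\pi\int_0^\infty d\omega\,\big[\langle\dot\theta_2^2\rangle\cos(\theta_2-\theta_1)+\langle\ddot\theta_2\rangle\sin(\theta_2-\theta_1)\big], \tag{22}$$

where the averages are over sheet 2. Let $L_c$ and $W_c$ be the quantities (11) for sheet 2 without impurities. Then $\dot\theta_2=-v\sin\theta_2/(W_c+\gamma)$, so the first term in Eq. (22) is $O(\gamma^{-2})$.

Average Eq. (3) over sheet 2. The impurity term cancels by antisymmetry. Differentiating twice in $\epsilon$, we find in the norm $\|\cdot\|_2$

$$L_c\langle\ddot\theta_2\rangle=\frac{2\langle v^2\rangle}{\gamma}\sin\theta_2\cos\theta_2+O(\gamma^{-2}).$$

The right side is odd in $\omega$. On odd functions, the kernel in the Neumann series of $L_c^{-1}$, folded onto $\omega,\omega'>0$, is proportional to

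$$\lambda(\omega-\omega')\cos\big[\theta_2(\omega)-\theta_2(\omega')\big]+\lambda(\omega+\omega')\cos\big[\theta_2(\omega)+\theta_2(\omega')\big]\ge0.$$

Hence $Y=L_c^{-1}(\sin\theta_2\cos\theta_2)$ is positive for $\omega>0$, and

$$\lim_{\gamma\to\infty}\gamma K_{12}=-2\pi\langle v^2\rangle\int_0^\infty d\omega\,Y\sin(\theta_1-\theta_2)<0. \tag{23}$$

We fix $\gamma$ so large that $K_{12}<0$.

We now make two changes. We replace the impurities by a phonon peak $(\gamma/\pi)\,\delta(\Omega-\Omega_0)$ within sheet 2. We also add the interband spectrum $\alpha^2F_{kk'}=t\,\Omega^{n-1}$ on $0<\Omega\le1$. The new $M_0$ obeys Eq. (8) uniformly for $\Omega_0,t\le1$.

The first change replaces $\gamma h(\omega)$ by $\gamma$ times the average of $h$ over a Lorentzian of width $\Omega_0$. For $h$ analytic and $O(w^{-j})$ in a strip, with $j=0$ or $2$, the difference is $O(\Omega_0w^{-j})$. To see this, use the symmetric second difference of $h$ for small transfers, and the bound $C\Omega_0/\nu^2$ on the Lorentzian for large ones.

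The old solution therefore solves the new equation up to $O(\Omega_0+t)$, uniformly for small $\epsilon$. By Eq. (10) and Cauchy's estimate, the solution and its first two $\epsilon$ derivatives change by $O(\Omega_0+t)$. We fix $\Omega_0,t>0$ so small that $K_{12}$ stays negative.

The resulting model is clean and obeys Eq. (1). Its Einstein peaks contribute exponentially small terms to Eq. (6), and $\Gamma^2=O(T^{2n})$. What remains is

$$D(T)-D(0)\sim\frac t2\,|K_{12}|\,(n-1)!\,\zeta(n)\,T^n>0.\qquad∎$$

Physically, interband scattering by thermal phonons raises the smaller gap towards the larger one, as in Ref. [4]. When the current is carried by a strongly scattered band with the smaller gap, this gain outweighs the additional scattering.

## V. DISCUSSION

Equation (6) reduces the low temperature penetration depth to the Bose distribution and a zero temperature kernel. In the isotropic model it confirms the quasi-elastic picture of Ref. [1], and it shows that only the amplitude of the effect depends on the coupling strength. The exponent is set by the low frequency end of the spectrum.

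This sharpens the interpretation of experiments in two ways. An exponent above 1 does not by itself establish nodes. A linear law persisting to $T=0$, on the other hand, cannot come from any finite attractive coupling obeying Eq. (1), however anisotropic. Corollary 4 also shows that anisotropy need not reinforce the depletion, contrary to the expectation in Ref. [1], since it can reverse its sign.

The results have definite limits. We have not computed $b$, $T_0$ or $C$, so the theorem does not certify the accuracy of the leading term between $0.2T_c$ and $0.5T_c$, where quasiparticles also contribute. We have not proved that the bracket in Eq. (21) is positive for all parameters, and we have not compared it with the amplitude in Ref. [6]. The example of Corollary 4 proves that the reversed sign exists and is not a model of a particular material. The proof uses the positivity of the interaction, so it does not cover a Coulomb pseudopotential or sign-changing pairing. It also takes the phonon spectrum to be unaffected by temperature and by the superflow, as is usual in Eliashberg theory.
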